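\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarkx}{Remark}

\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}

\title{Volume Stability under Spectral Ricci Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a closed manifold $(M^n,g)$, $n\ge3$, carries a positive function $u$ with
\[
 \Ric_g-\alpha\frac{\Delta_g u}{u}g\ge(n-1)g,
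 \qquad 0<\alpha\le\frac{n-1}{n-2}.
\]
By a theorem of Antonelli and Xu, its volume is at most that of the unit sphere.
We settle the Gromov--Hausdorff stability of this inequality in the whole range of $\alpha$, with no bounds on $u$.
In dimension three, almost maximal volume forces $M$ to be close to the sphere.
In every dimension, the same holds after removing a set of small volume and small boundary area.
For $n\ge4$ the removal is necessary for every $\alpha>0$: the volume can be almost maximal while the diameter is almost zero.
The three-dimensional result rests on a volume comparison for ordinary geodesic balls.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $(M^n,g)$ is a closed connected Riemannian manifold of dimension $n\ge3$, and $u$ is a smooth positive function such that
\begin{equation}\label{eq:spectral}
 \Ric_g-\alpha\frac{\Delta_g u}{u}g\ge(n-1)g
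\end{equation}
for a constant $\alpha>0$.
Up to an arbitrarily small rescaling, the existence of $u$ is equivalent to $\lambda_1(-\alpha\Delta+\Ric_{\min})\ge n-1$, where $\Ric_{\min}$ is the lowest eigenvalue of the Ricci tensor.
Shen and Ye~\cite{SY96} found this condition on stable minimal hypersurfaces.
The basic comparison theorem for it is the sharp bound
\begin{equation}\label{eq:AX}
 \Vol_g(M)\le\Vol(\Sph^n)
 \qquad\text{if }0<\alpha\le\frac{n-1}{n-2},
\end{equation}
with equality only for the round sphere.
The bound was proved by Chodosh, Li, Minter, and Stryker~\cite{CLMS24} for $n=3$, and by Antonelli and Xu~\cite{AX24}, with rigidity, for all $n$.
It is a key step in the stable Bernstein theorems in $\mathbb R^5$ and $\mathbb R^6$ \cite{CLMS24,Maz24}.
Further rigidity theorems appear in \cite{APX24,ALS26}, and the case of surfaces is treated in \cite{Xu22}.

When $u$ is constant, \eqref{eq:AX} is Bishop's inequality, and Colding~\cite{Col96} proved that it is stable: almost maximal volume implies Gromov--Hausdorff closeness to $\Sph^n$.
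Results of this kind have been extended to $L^p$ bounds on the Ricci deficit with $p>n/2$ \cite{PS98,Aub07}, and to Kato bounds \cite{CMT24}.
Those hypotheses control the volume of geodesic balls.
Under \eqref{eq:spectral} alone, the available local comparison is that of Hong and Wang~\cite{HW26}.
It concerns mixed radial balls, which are swept out by minimizing geodesics of $u^{2\alpha}g$.
A mixed radial ball lies inside the geodesic ball of the same radius, but it can be far smaller, because its rays may avoid shortcuts on which $u$ is large.

We determine when Colding's theorem survives under \eqref{eq:spectral}.
The answer depends on the dimension.
We write $B_r(o)$ for the geodesic balls of $g$, and
\[
 V(r):=|\Sph^{n-1}|\int_0^r\sin^{n-1}t\,dt
\]
for the volume of a ball in the unit sphere.

\subsection{Main results}

In dimension three, Colding's theorem holds whenever \eqref{eq:AX} does.

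\begin{theorem}\label{thm:three}
Let $0<\alpha\le2$, and let $(M_i^3,g_i,u_i)$ satisfy \eqref{eq:spectral}.
If $\Vol_{g_i}(M_i)\to\Vol(\Sph^3)$, then $(M_i,g_i)$ converges to the unit sphere $\Sph^3$ in the measured Gromov--Hausdorff sense.
\end{theorem}

The estimate that excludes shortcuts is the following Bishop inequality.
It holds at every center, however large $u$ is there.

\begin{theorem}\label{thm:balls}
There is a universal constant $C$ with the following property.
If $(M^3,g,u)$ satisfies \eqref{eq:spectral} with $0<\alpha\le2$ and $\Vol_g(M)\ge(1-\delta)\Vol(\Sph^3)$, then
\[
 \Vol_g(B_r(o))\le V(r)+C\delta^{1/6}
 \qquad(o\in M,\ 0<r\le1/2).
\]
\end{theorem}

In arbitrary dimension, stability holds in the form introduced by Dong and Song~\cite{DS25} for the positive mass theorem.

\begin{theorem}\label{thm:general}
Let $n\ge3$ and $0<\alpha\le(n-1)/(n-2)$, and let $(M_i^n,g_i,u_i)$ satisfy \eqref{eq:spectral}.
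If $\Vol_{g_i}(M_i)\to\Vol(\Sph^n)$, then there are connected open sets $\Omega_i\subset M_i$ with
\[
 \Vol_{g_i}(M_i\setminus\Omega_i)+\mathcal H^{n-1}_{g_i}(\partial\Omega_i)\longrightarrow0
\]
such that $\Omega_i$, with the length metric induced by $g_i$, converges to $\Sph^n$ in the measured Gromov--Hausdorff sense.
\end{theorem}

Above dimension three, no smallness of $\alpha$ allows one to take $\Omega_i=M_i$.

\begin{theorem}\label{thm:examples}
Let $n\ge4$ and $\alpha>0$.
There are smooth metrics $g_i$ and positive functions $u_i$ on $\Sph^n$ that satisfy \eqref{eq:spectral} and for which
\[
 \Vol_{g_i}(\Sph^n)\longrightarrow\Vol(\Sph^n),
 \qquad
 \diam_{g_i}(\Sph^n)\longrightarrow0.
\]
\end{theorem}

\begin{remarkx}
The range of $\alpha$ in the first three theorems is the largest meaningful one.
For $\alpha>(n-1)/(n-2)$, the bound \eqref{eq:AX} is false \cite{AX24}.
Moreover, the tunnels of \cite{AX25} then join two round spheres, each of volume $\Vol(\Sph^n)/2$, through arbitrarily small necks while preserving \eqref{eq:spectral}.
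\end{remarkx}

We also record, in Proposition~\ref{prop:compact}, the exact range of $\alpha$ for which \eqref{eq:spectral} defines a Gromov--Hausdorff precompact class.
This is a short consequence of the radial formula in \cite{HW26}.

\subsection{Applications}

For orthonormal vectors $e,\nu$, the bi-Ricci curvature is $\Ric(e,e)+\Ric(\nu,\nu)-\sec(e,\nu)$.
It is at least $n-1$ on $\Sph^n\times\mathbb R$.

\begin{corollary}\label{cor:biRic}
Let $n\ge3$, and let $M_i^n$ be closed, connected, two-sided stable minimal hypersurfaces immersed in manifolds with bi-Ricci curvature at least $n-1$.
If $\Vol(M_i)\to\Vol(\Sph^n)$, then the induced metrics satisfy the conclusion of Theorem~\ref{thm:general}.
For $n=3$, they converge to $\Sph^3$ in the measured Gromov--Hausdorff sense.
\end{corollary}

No other bound on the ambient geometry is assumed.

The proofs have two main ingredients.
The first shows that the set on which $u$ is not almost minimal has small boundary area.
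It comes from applying the radial comparison to a geodesic segment from both ends and averaging over the geodesic flow.

The second is a monotonicity formula in dimension three for the level sets of quasilinear equations with weight $u^{2\alpha}$.
We apply it to approximate solutions of a least-gradient problem with the constraint $|\nabla f|_g\le1$.
The weight absorbs the spectral term, and the constraint detects the distance of $g$.
The formula follows Stern's level set method~\cite{Ste22}.
Its use of the Gauss equation, which isolates the sum of two Ricci curvatures, is the one found in \cite[Section~8]{HKKZ22} and, for smooth geodesic spheres, in \cite{HP26}.

The examples in Theorem~\ref{thm:examples} adapt the drawstrings of Lee, Naber, and Neumayer~\cite{LNN23}.
For scalar curvature, Kazaras and Xu~\cite{KX23} constructed drawstrings in dimension three as well.
Theorem~\ref{thm:three} shows that spectral Ricci bounds behave differently there.

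Section~\ref{sec:radial} collects the radial estimates.
Sections~\ref{sec:gradient} and~\ref{sec:stability} prove Theorem~\ref{thm:general}, and Section~\ref{sec:three} proves Theorems~\ref{thm:three} and~\ref{thm:balls}.
The examples and the application are in Sections~\ref{sec:examples} and~\ref{sec:biRic}.

\section{Weighted radial comparison}\label{sec:radial}

Normalize $\min u=1$, and put $\phi:=\alpha\log u$ and $h:=e^{2\phi}g$.
Then $h\ge g$, and \eqref{eq:spectral} becomes
\begin{equation}\label{eq:phi}
 \Ric\ge\bigl(n-1+\Delta\phi+\alpha^{-1}|\nabla\phi|^2\bigr)g.
\end{equation}
This remains true if $\alpha$ is increased with $\phi$ fixed.
Unmarked geometric quantities refer to $g$, and $|\cdot|$ denotes volume or area as appropriate.
Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$.

A \emph{ray} is an $h$-geodesic that starts at a point, or normally from a smooth closed hypersurface, and is followed up to its cut point.
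Let $s$ be its $g$-arclength, and write $dV=J\,ds\,d\theta$, where $d\theta$ is the measure on the unit sphere or on the hypersurface.
Set $j:=e^\phi J$, $m:=\partial_s\log j$, and $a:=(n-3)/(n-1)$.
For a unit vector $v$, let $q(v):=|\nabla\phi|^2-\langle\nabla\phi,v\rangle^2$.
By \cite[Proposition~2.1]{HW26},
\begin{equation}\label{eq:riccati}
 m_s+\frac{m^2}{n-1}+a\,m\phi_s
 +\Bigl(\frac1\alpha-\frac{n-2}{n-1}\Bigr)\phi_s^2+n-1\le-\frac q\alpha,
\end{equation}
where $q$ is evaluated on the unit tangent of the ray.
The formula is stated there for rays from a point.
Its proof uses only the Riccati equation of an $h$-distance function, so it also covers rays from a hypersurface.

\subsection{Precompactness}

\begin{proposition}\label{prop:compact}
For fixed $n$ and $\alpha$, the closed manifolds that satisfy \eqref{eq:spectral} for some $u$ form a Gromov--Hausdorff precompact class if and only if $\alpha<4/(n-1)$ or $(n,\alpha)=(3,2)$.
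For $n=3$ and $\alpha\le2$, one has $\diam M\le\pi$ and
\begin{equation}\label{eq:lower}
 \int_{B_r(x)}e^\phi\,dV\ge\Bigl(\frac r\pi\Bigr)^3\int_Me^\phi\,dV
 \qquad(x\in M,\ r\le\pi).
\end{equation}
\end{proposition}

\begin{proof}
In the stated range, completing the square in \eqref{eq:riccati} gives $m_s+bm^2+n-1\le0$ with $b=b(n,\alpha)>0$; see the proof of \cite[Lemma~3.1]{HW26}.
For $n=3$, we have $b=1/2$.
Thus $(j^b)_{ss}\le-(n-1)b\,j^b$.
Hence rays from $x$ have length at most $L:=\pi/\sqrt{(n-1)b}$, and concavity gives $j(ts)\ge t^{1/b}j(s)$ for $0\le t\le1$.
It follows that $B_r(x)$ carries at least the fraction $(r/L)^{1+1/b}$ of the measure $e^\phi dV$.
This bounds the number of disjoint balls of radius $r$ and proves precompactness.

In the remaining cases the diameter is unbounded.
For $n\ge4$, the optimal diameter constant of \cite[Theorem~1.3]{HW26} tends to infinity as $\alpha\uparrow4/(n-1)$, and the class grows with $\alpha$.
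For $n=3$ and $\alpha>2$, take cyclic covers of the examples on $\Sph^1\times\Sph^2$ in \cite{AX24}.
\end{proof}

\subsection{The defect of a ray}

From here through Section~\ref{sec:three}, assume $\alpha\le(n-1)/(n-2)$.
As in \cite{WY16,HW26}, use the parameter $z:=\int_0^se^{-a\phi}\,ds$.
Put $F:=j^{1/(n-1)}$ and $d\mu:=e^{2\phi/(n-1)}dV$.
Since $F_{zz}=e^{2a\phi}(F_{ss}+a\phi_sF_s)$ and $\phi\ge0$, inequality \eqref{eq:riccati} gives
\begin{equation}\label{eq:F}
 F_{zz}+(1+cq)F\le0,
 \qquad
 d\mu=F^{n-1}\,dz\,d\theta.
\end{equation}

Let $SM$ be the unit tangent bundle of $g$, and let $\Phi_z$ be the flow on $SM$ that follows $h$-geodesics with parameter $z$.
For $v\in S_xM$, let $F_v:=F/F_z(0)$ along the ray with initial vector $v$, extended by zero after the cut time.
In polar coordinates at $x$,
\begin{equation}\label{eq:polar}
 d\mu=e^{(n-2)\phi(x)}F_v^{n-1}\,dz\,dv.
\end{equation}
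By Sturm comparison, the cut time is at most $\pi$, and $F_v/\sin z$ is nonincreasing on $(0,\pi)$ with initial value $1$.
Define the \emph{defect}
\[
 \mathcal D(v):=\int_0^\pi\bigl(\sin^{n-1}z-F_v^{n-1}\bigr)\,dz\ge0.
\]

\begin{lemma}\label{lem:defect}
For $0<z<\pi$,
\begin{equation}\label{eq:defect}
 0\le1-\frac{F_v(z)}{\sin z}\le\mathcal D(v)\Bigl(\int_z^\pi\sin^{n-1}t\,dt\Bigr)^{-1}.
\end{equation}
Moreover, there is $\eps_0=\eps_0(n)\in(0,1)$ such that $\mathcal D(v)\le\eps_0$ implies $F_v\ge\frac12\sin z$ on $[0,3]$ and
\begin{equation}\label{eq:q}
 \int_0^2z\,q(\Phi_zv)\,dz\le C\mathcal D(v).
\end{equation}
\end{lemma}

\begin{proof}
The monotonicity of $F_v/\sin z$ gives \eqref{eq:defect}, and with it the lower bound on $[0,3]$.
Multiplying \eqref{eq:F} by $\sin(3-z)$ and integrating, we obtain
\[
 c\int_0^3\sin(3-z)\,qF_v\,dz\le\sin3-F_v(3)\le C\mathcal D(v).
\]
This implies \eqref{eq:q}.
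\end{proof}

Formula \eqref{eq:polar} at a minimum point of $\phi$ gives $|M|\le\mu(M)\le V(\pi)$, which is the proof of \eqref{eq:AX} in \cite{HW26}.
From here through Section~\ref{sec:three}, we also assume
\[
 |M|\ge(1-\delta)V(\pi),
\]
where $\delta>0$ is smaller than a dimensional constant.
Then $\mu(M)-|M|\le C\delta$, and so
\begin{equation}\label{eq:L1}
 \int_M\phi\,dV\le C\delta,
 \qquad
 \mu(\{\phi\ge\tau\})\le\frac{C\delta}{\tau}\quad(0<\tau\le1).
\end{equation}
At an arbitrary point $x$, formula \eqref{eq:polar} gives
\begin{equation}\label{eq:mean-defect}
 \int_{S_xM}\mathcal D\,dv=V(\pi)-e^{-(n-2)\phi(x)}\mu(M)\le C\bigl(\phi(x)+\delta\bigr).
\end{equation}

\section{A gradient estimate for the weight}\label{sec:gradient}

Estimate \eqref{eq:L1} still allows $\phi$ to be large on thin walls that meet most geodesics.
The next proposition excludes such walls.

\begin{proposition}\label{prop:gradient}
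There is $\tau_0=\tau_0(n)\in(0,1)$ such that
\[
 \int_{\{\phi\le\tau_0\}}|\nabla\phi|\,dV\le C\delta^{1/3}.
\]
\end{proposition}

\begin{proof}
The flow $\Phi_z$ is a time change of the geodesic flow of $h$.
By Liouville's theorem, it preserves the measure
\[
 d\lambda:=e^{(n-1-a)\phi}\,dv\,dV.
\]
Let $\mathcal U\subset SM$ consist of the vectors based in $\{\phi\le1\}$.
On $\mathcal U$, the measure $\lambda$ is comparable to $dv\,dV$.

For $0<\eps\le\eps_0$, let $\mathcal G_\eps$ be the set of $v\in\mathcal U$ such that
\[
 \mathcal D(v)\le\eps
 \qquad\text{and}\qquad
 |\{z\in[0,2]:\Phi_zv\notin\mathcal U\}|\le1/4.
\]
If $v$ satisfies the first condition but not the second, then $\int F_v^{n-1}1_{\{\phi>1\}}\,dz\ge c$ by Lemma~\ref{lem:defect}.
Thus \eqref{eq:polar}, \eqref{eq:L1}, and \eqref{eq:mean-defect} give
\begin{equation}\label{eq:bad-directions}
 |S_xM\setminus\mathcal G_\eps|\le\frac{C(\phi(x)+\delta)}{\eps}\quad\text{if }\phi(x)\le1,
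 \qquad
 \lambda(\mathcal U\setminus\mathcal G_\eps)\le\frac{C\delta}{\eps}.
\end{equation}
Put $\mathcal S:=\mathcal G_{\eps_0}\cap(-\mathcal G_{\eps_0})$.
Choose $\tau_0$ so that $\mathcal S$ fills at least half of $S_xM$ whenever $\phi(x)\le\tau_0$.
At such points, $|\nabla\phi|\le C\int_{\mathcal S\cap S_xM}\sqrt q\,dv$.

Define
\[
 I(v):=\int_0^1(1_{\mathcal S}\sqrt q)(\Phi_zv)\,dz.
\]
During one unit of time, the backward orbit of a vector in $\mathcal S$ spends time at least $3/4$ in $\mathcal U$.
The invariance of $\lambda$ therefore yields
\begin{equation}\label{eq:I}
 \int_{\{\phi\le\tau_0\}}|\nabla\phi|\,dV
 \le C\int_{\mathcal S}\sqrt q\,d\lambda
 \le C\int_{\mathcal U}I\,d\lambda.
\end{equation}

Suppose that $0<z_2-z_1\le2$, and that both $\Phi_{z_1}v$ and $-\Phi_{z_2}v$ have defect at most $\eps\le\eps_0$.
Apply \eqref{eq:q} from both ends of this segment.
The weights $z-z_1$ and $z_2-z$ add up to $z_2-z_1$, so
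\begin{equation}\label{eq:two-ends}
 \Bigl(\int_{z_1}^{z_2}\sqrt q\,dz\Bigr)^2\le(z_2-z_1)\int_{z_1}^{z_2}q\,dz\le C\eps.
\end{equation}
This applies with $\eps=\eps_0$ to any two times in $[0,1]$ at which the orbit lies in $\mathcal S$.
Hence $I\le C$ everywhere.

Now take $\eps=\delta^{2/3}$.
If $v\in\mathcal G_\eps$ and $-\Phi_zv\in\mathcal G_\eps$ for some $z\in[1,2]$, then \eqref{eq:two-ends} gives $I(v)\le C\delta^{1/3}$.
Every other $v\in\mathcal G_\eps$ satisfies $-\Phi_zv\in\mathcal U\setminus\mathcal G_\eps$ for a set of $z\in[1,2]$ of measure at least $3/4$.
By invariance and \eqref{eq:bad-directions}, these vectors, together with $\mathcal U\setminus\mathcal G_\eps$, have measure at most $C\delta^{1/3}$.
The proposition follows from \eqref{eq:I}.
\end{proof}

By the coarea formula and \eqref{eq:L1}, we can fix a regular value $\tau\in(\delta^{1/6},2\delta^{1/6})$ of $\phi$ such that the possibly empty set $Z:=\{\phi\ge\tau\}$ satisfies
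\begin{equation}\label{eq:Z}
 \mu(Z)+|\partial Z|\le C\delta^{1/6}.
\end{equation}

\section{Stability away from a small set}\label{sec:stability}

We work along a sequence with $\delta\to0$ and omit its index.
The symbol $o(1)$ denotes a quantity that tends to zero uniformly in the points under consideration.
Put
\[
 \varrho:=\min\{d_h,\pi\},\qquad\varrho_x:=\varrho(x,\cdot),\qquad M_0:=M\setminus Z.
\]

Call $v\in SM_0$ \emph{good} if $\mathcal D(v)\le\sqrt\delta$ and its orbit stays over $M_0$ for $0\le z\le\pi$.
By \eqref{eq:L1} and \eqref{eq:mean-defect}, the first condition fails on a set of measure at most $C\sqrt\delta$.
The second fails on a set of measure at most $C|\partial Z|$, because the flow preserves $\lambda$ and its flux through $SM|_{\partial Z}$ is at most $C|\partial Z|$.
Consequently there is a compact set $G\subset M_0$ with $\mu(M\setminus G)=o(1)$ such that, at every $x\in G$, the directions that are not good have measure $o(1)$.

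On a good ray, \eqref{eq:defect} shows that the cut time is $\pi-o(1)$, and that
\[
 e^\phi=1+o(1),\qquad\varrho_x=z+o(1),\qquad j=\sin^{n-1}\varrho_x+o(1).
\]
Since $\mu(M)\le V(\pi)$, the good rays from $x\in G$ cover $M$ up to $\mu$-measure $o(1)$.
In particular,
\begin{equation}\label{eq:h-balls}
 |\{\varrho_x<r\}|=V(r)+o(1)\qquad(x\in G,\ 0<r\le\pi).
\end{equation}

We identify the limit of $G$ through a reproducing formula, following the eigenspace embeddings of harmonic manifolds \cite{Sza90}.

\begin{lemma}\label{lem:reproducing}
For $x,y\in G$,
\begin{equation}\label{eq:reproducing}
 \frac{n+1}{V(\pi)}\int_M\cos\varrho_x\cos\varrho_y\,dV=\cos\varrho(x,y)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $P_k(r)$ be a zonal spherical harmonic of degree $k$ on $\Sph^n$, with $P_1=\cos r$.
It is a polynomial in $\cos r$, and
\[
 (P_k'\sin^{n-1}r)'=-\lambda_kP_k\sin^{n-1}r,\qquad\lambda_k=k(k+n-1).
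\]
Let $\psi$ be bounded and $h$-Lipschitz, uniformly along the sequence.
If $r$ denotes $h$-arclength from $x$, then on $\{\varrho_x<\pi\}$,
\[
 \langle\nabla P_k(\varrho_x),\nabla\psi\rangle\,dV=P_k'(r)\,j\,\partial_r\psi\,dr\,dv.
\]
We have $j\le C$ on every ray from $x$, so the rays that are not good contribute $o(1)$ to the integral.
On the good rays, replace $j$ by $\sin^{n-1}r$ and integrate by parts.
For each fixed $k$, this gives
\[
 \int_M\langle\nabla P_k(\varrho_x),\nabla\psi\rangle\,dV
 =\lambda_k\int_MP_k(\varrho_x)\psi\,dV+o(1).
\]
Apply this with $\psi=P_1(\varrho_y)$, and again with the two functions interchanged.
Subtraction shows that
\[
 \int_MP_k(\varrho_x)\cos\varrho_y\,dV=o(1)\qquad(k\ne1).
\]

Let $p_N$ be the multiple of $(1+\cos r)^N$ whose integral over $\Sph^n$ is one.
It is a finite combination of the $P_k$, and the coefficient of $P_1$ is
\[
 c_N=\frac{n+1}{V(\pi)}\int_{\Sph^n}p_N\cos r.
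\]
Hence
\[
 \int_Mp_N(\varrho_x)\cos\varrho_y\,dV=c_N\int_M\cos\varrho_x\cos\varrho_y\,dV+o(1).
\]
By \eqref{eq:h-balls} and the triangle inequality, the left-hand side differs from $\cos\varrho(x,y)$ by at most $\int_{\Sph^n}rp_N+o(1)$.
As $N\to\infty$, this integral tends to zero and $c_N\to(n+1)/V(\pi)$.
\end{proof}

\begin{proposition}\label{prop:G}
The spaces $(G,\varrho,dV)$ converge to $\Sph^n$ in the measured Gromov--Hausdorff sense.
\end{proposition}

\begin{proof}
By \eqref{eq:h-balls}, the sequence is precompact.
Let $(X,\varrho,\mathfrak m)$ be a subsequential limit.
Every ball of radius $r\le\pi$ in $X$ has measure $V(r)$, the total measure is $V(\pi)$, and \eqref{eq:reproducing} holds on $X$ without error.
Thus the operator on $L^2(\mathfrak m)$ with kernel $(n+1)V(\pi)^{-1}\cos\varrho$ is an orthogonal projection.
Its squared Hilbert--Schmidt norm is $n+1$, so its range has dimension $n+1$.

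The functions $\iota(x):=\sqrt{(n+1)/V(\pi)}\cos\varrho_x$ lie in this range and satisfy $\langle\iota(x),\iota(y)\rangle=\cos\varrho(x,y)$.
Therefore $\iota$ embeds $X$ isometrically in $\Sph^n$.
The measure $\iota_*\mathfrak m$ agrees with spherical volume on all balls centered in $\iota(X)$.
It is thus absolutely continuous, with density one almost everywhere on $\iota(X)$.
The closed set $\iota(X)$ then has full volume and equals $\Sph^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\ell$ be the distance to $G$ in the length metric of $M_0$, with the value $+\infty$ allowed.
Choose $\eta\to0$ so slowly that $\mu(M\setminus G)/\eta^n\to0$ and that $F_v\ge\frac12\sin z$ on $[0,\pi-\eta]$ for every good $v$.
By the coarea formula, there is $t\in(\eta,2\eta)$ with $\mathcal H^{n-1}(\{\ell=t\})\le|M\setminus G|/\eta$.
Set $\Omega:=\{\ell<t\}\subset M_0$.
Then $G\subset\Omega$ and $\partial\Omega\subset\partial Z\cup\{\ell=t\}$, which gives the required volume and area bounds.
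Each point of $\Omega$ is joined to $G$ within $\Omega$ by a path of length less than $2\eta$.
By Proposition~\ref{prop:G}, it remains to show that the length metric $d_\Omega$ equals $\varrho+o(1)$ on $G$.

Since $\phi<\tau$ on $\Omega$, we have $d_\Omega\ge e^{-\tau}\varrho$.
For the opposite bound, fix $x\in G$ and truncate its good rays at $z=\pi-\eta$.
A truncated ray that leaves $\Omega$ contains an arc of length $\eta/2$ outside $G$, so $\int F_v^{n-1}1_{M\setminus G}\,dz\ge c\eta^n$.
By \eqref{eq:polar}, such directions have measure $o(1)$.
Hence the union $W_x$ of the truncated good rays that stay in $\Omega$ satisfies $|M\setminus W_x|=o(1)$.

For $x,y\in G$, use \eqref{eq:h-balls} to choose $p\in W_x\cap W_y$ with $\varrho(y,p)=o(1)$.
Following the two rays to $p$ gives
\begin{equation}\label{eq:upper-distance}
 d_g(x,y)\le d_\Omega(x,y)\le\varrho(x,p)+\varrho(y,p)+o(1)\le\varrho(x,y)+o(1).
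\end{equation}
In particular, $\Omega$ is connected.
\end{proof}

\section{Geodesic balls in dimension three}\label{sec:three}

In this section $n=3$, so that $z=s$, $d\mu=e^\phi dV$, and $V(\pi)=2\pi^2$.
The universal cover of $M$ has volume at most $V(\pi)$ by \cite[Theorem~1]{AX24}.
Since $\delta<1/2$, the manifold $M$ is simply connected.
We use standard facts about sets of finite perimeter \cite{Mag12}, and write
\[
 P(E):=\int_{\partial^*E}e^{2\phi}\,d\mathcal H^2
\]
for the perimeter with respect to $h$.

\subsection{Mean-convex enclosures}

The first lemma follows from Gromov's proof of the L\'evy--Gromov inequality \cite[Appendix~C]{Gro99}.
The same weighted isoperimetric problem is studied in \cite{CLMS24}.

\begin{lemma}\label{lem:LG}
If $\mu(E)/\mu(M)=V(r)/V(\pi)$, then
\[
 P(E)\ge\frac{\mu(M)}{V(\pi)}\,4\pi\sin^2r.
\]
In particular, $\mu(E)\le\frac\pi4P(E)$ whenever $\mu(E)\le\mu(M)/2$.
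\end{lemma}

\begin{proof}
Since $\phi\ge0$, it suffices to bound $P':=\int_{\partial^*E}e^\phi$ from below.
We may assume that $E$ minimizes $P'$ for its $\mu$-measure.
Then $\partial E$ is smooth, and $H+\phi_\nu=2\cot b$ for a constant $b\in(0,\pi)$.
This constant mean curvature is the initial value of $m$ on the outward normal rays.
Applying \eqref{eq:F} on both sides of $\partial E$ gives
\[
 \mu(E)\le P'\frac{V(b)}{V'(b)},
 \qquad
 \mu(M\setminus E)\le P'\frac{V(\pi)-V(b)}{V'(b)}.
\]
The first quotient increases with $b$, and the second decreases.
Use the first inequality if $b\le r$ and the second otherwise.
The last assertion follows from $V(\pi/2)/V'(\pi/2)=\pi/4$.
\end{proof}

Call a set $E$ \emph{small} if $\mu(E)\le\mu(M)/2$ and $P(E)<2\pi$.
By Lemma~\ref{lem:LG}, a small set satisfies the stronger bound $\mu(E)\le\pi^2/2$.

\begin{lemma}\label{lem:enclosure}
Suppose that $B_{R_1}(o)$ lies in a small set, and let $R<R_1$.
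Then there is a small smooth domain $D\supset\overline B_R(o)$ such that $D$ and $M\setminus D$ are connected, and $H+2\phi_\nu\ge0$ on $\partial D$ for the outward normal.
\end{lemma}

\begin{proof}
Let $\zeta\ge0$ be smooth, supported in $B_{R_1}(o)$, and equal to one near $\overline B_R(o)$.
For $\Lambda>0$, let $E$ minimize
\[
 P(E)+\Lambda\int_{M\setminus E}\zeta\,dV
 \qquad\text{subject to }\mu(E)\le\mu(M)/2.
\]
The minimum is less than $2\pi$, so $E$ is small and the constraint is inactive.
Thus $\partial E$ is smooth, and $e^{2\phi}(H+2\phi_\nu)=\Lambda\zeta\ge0$.

By minimality, adding a sufficiently small ball to $E$ does not decrease $P$.
The usual density estimate gives $|B_t(y)\setminus E|\ge c_Mt^3$ for $y\in\overline{M\setminus E}$ and $t\le t_M$, with constants independent of $\Lambda$.
Since $\int_{M\setminus E}\zeta\le2\pi/\Lambda$, the interior of $E$ contains $\overline B_R(o)$ when $\Lambda$ is large.

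Some component $K$ of $\overline{M\setminus E}$ has $\mu(K)>\mu(M)/2$.
Otherwise Lemma~\ref{lem:LG}, summed over the components, would give $\mu(M\setminus E)\le\pi^2/2$.
Take for $D$ the component of $M\setminus K$ that contains $o$.
\end{proof}

\subsection{A monotonicity formula}

Fix $D$ as in Lemma~\ref{lem:enclosure}, and let $D_\rho:=D\setminus\overline B_\rho(o)$, where $\rho$ is less than $R$ and the injectivity radius.
Let $\sigma$ be a smooth odd function with $\sigma'>0$.
Suppose that $f\in C^\infty(\overline{D_\rho})$ solves
\begin{equation}\label{eq:PDE}
 \Div\Bigl(e^{2\phi}\frac{\sigma(|\nabla f|)}{|\nabla f|}\nabla f\Bigr)=0,
 \qquad f|_{\partial B_\rho(o)}=0,\qquad f|_{\partial D}=R.
\end{equation}
Extend $f$ to $M$ by its boundary values.
By the Hopf lemma, $0$ and $R$ are regular values on $\overline{D_\rho}$.
Write $w:=|\nabla f|$, $\nu:=\nabla f/w$, and $\Sigma_t:=\{f=t\}\cap\overline{D_\rho}$.
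Expressions involving $\nu$ are set to zero where $w=0$.
For regular $t$, define
\[
 N(t):=\int_{\Sigma_t}(H+2\phi_\nu)\,w.
\]
The equation \eqref{eq:PDE} is weighted, but this integral is not.
That choice allows us to use the Gauss--Bonnet theorem.

\begin{proposition}\label{prop:monotone}
For regular values $0\le t_1<t_2\le R$,
\begin{equation}\label{eq:monotone}
 N(t_2)-N(t_1)+\int_{\{t_1<f<t_2\}}
 \Bigl(4w+w\phi_\nu^2+\frac{\sigma'(w)}{\sigma(w)}w_\nu^2\Bigr)dV
 \le8\pi(t_2-t_1).
\end{equation}
\end{proposition}

\begin{proof}
On $\{w>0\}$, consider the vector field
\[
 Y:=(\Delta f)\nu-\nabla w+2w\nabla\phi.
\]
Since $\Delta f=wH+w_\nu$, its flux through $\Sigma_t$ is $N(t)$.
Let $A$, $K$, and $\nabla^\top$ denote the second fundamental form, Gauss curvature, and gradient of the level sets.
The Bochner formula reads
\begin{equation}\label{eq:bochner}
 \Delta w=w|A|^2+\frac{|\nabla^\top w|^2}{w}+(\Delta f)_\nu+w\Ric(\nu,\nu).
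\end{equation}
The Gauss equation and \eqref{eq:phi} with $\alpha\le2$ give
\[
 H^2-|A|^2-\Ric(\nu,\nu)=2K-\operatorname{tr}_{\Sigma_t}\Ric
 \le2K-4-2\Delta\phi-|\nabla\phi|^2.
\]
Therefore
\begin{align*}
 \Div Y
 &=w\bigl(H^2-|A|^2-\Ric(\nu,\nu)\bigr)+Hw_\nu-\frac{|\nabla^\top w|^2}{w}
 +2w\Delta\phi+2\langle\nabla w,\nabla\phi\rangle\\
 &\le w(2K-4)-w\phi_\nu^2+(H+2\phi_\nu)w_\nu
 -\frac{|\nabla^\top w-w\nabla^\top\phi|^2}{w}.
\end{align*}
Equation \eqref{eq:PDE} says that $H+2\phi_\nu=-\sigma'(w)w_\nu/\sigma(w)$.
Hence
\begin{equation}\label{eq:divY}
 \Div Y\le2Kw-4w-w\phi_\nu^2-\frac{\sigma'(w)}{\sigma(w)}w_\nu^2.
\end{equation}

We next treat the critical set.
The constants in this paragraph may depend on $f$.
Because $\sigma(w)/w$ is a smooth positive function of $w^2$, equation \eqref{eq:PDE} gives $|\Delta f|\le Cw$.
Thus $|H\Delta f|\le C$, and \eqref{eq:bochner} shows that $\Div Y$ is bounded above.
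Also,
\[
 \langle Y,\nabla w\rangle\le-|\nabla w|^2+Cw|\nabla w|\le Cw^2.
\]
Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.
For small $\eps$, the divergence theorem for $\vartheta(w/\eps)Y$ gives
\[
 N(t_2)-N(t_1)\le\int_{\{t_1<f<t_2\}}\vartheta(w/\eps)\Div Y\,dV+C\eps.
\]
Monotone convergence and the coarea formula now yield
\[
 N(t_2)-N(t_1)\le\int_{t_1}^{t_2}\int_{\Sigma_t}\frac{\Div Y}{w}\,dt.
\]

By Sard's theorem, almost every level is regular.
The sets $\{f<t\}$ and $\{f>t\}$ are connected by the maximum principle, since $\overline B_\rho(o)$ and $M\setminus D$ are connected.
Every closed embedded surface in the simply connected manifold $M$ separates it.
It follows that each regular $\Sigma_t$ with $0<t<R$ is connected, so $\int_{\Sigma_t}2K\le8\pi$.
Inserting \eqref{eq:divY} proves \eqref{eq:monotone}.
\end{proof}

\subsection{The area estimate}

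We now choose $\sigma$ so that, up to small errors, $N$ is the derivative of the area of the level sets and $f$ is $1$-Lipschitz.

\begin{proposition}\label{prop:area}
Let $0<r<R<R_1\le1/2$, and suppose that $B_{R_1}(o)$ lies in a small set.
Then $B_r(o)$ lies in a small set $E$ with
\[
 P(E)\le4\pi\sin^2R+C\delta^{1/6}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the potential.}
Take $D$ from Lemma~\ref{lem:enclosure}.
Choose $\rho$ so small that $\overline B_{R+\rho}(o)\subset D$ and
\[
 |\partial B_\rho(o)|\Bigl(1+\sup_{\partial B_\rho(o)}|H+2\phi_\nu|\Bigr)\le\delta.
\]
Put $\beta:=\sqrt\delta$.
For an odd integer $k\ge5$, set
\[
 \sigma(t):=\frac{t}{\sqrt{t^2+k^{-2}}}+\beta t+t^k,
 \qquad
 L(t):=\int_0^t\sigma.
\]
Let $f$ minimize $\int_{D_\rho}e^{2\phi}L(|\nabla f|)\,dV$ with the boundary values in \eqref{eq:PDE}.
The function $p\mapsto L(|p|)$ is smooth, and for fixed $k$ its Hessian is comparable to $(1+|p|)^{k-1}$ times the identity.
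Thus $f$ has H\"older continuous gradient up to the boundary \cite[Theorem~1]{Lie88}, and it is smooth by Schauder theory.

We will let $k\to\infty$ with all other data fixed.
Write $C_M$ for constants that may depend on those data.
Comparison with the $1$-Lipschitz function $\min\{d_g(o,\cdot)-\rho,R\}$ gives $\int w^{k+1}\,dV\le C_Mk$.
Testing \eqref{eq:PDE} with $R-f$ gives
\[
 R\int_{\Sigma_0}e^{2\phi}\sigma(w)=\int_{D_\rho}e^{2\phi}w\sigma(w)\,dV\le C_Mk.
\]
Consequently, for every $p<\infty$,
\begin{equation}\label{eq:w}
 (w-1)_+\longrightarrow0\quad\text{in }L^p(D_\rho)\text{ and in }L^p(\Sigma_0).
\end{equation}
Along a subsequence, $f$ converges uniformly on $M$ to a $1$-Lipschitz function that vanishes on $B_\rho(o)$.
We may therefore assume that
\begin{equation}\label{eq:contains}
 B_r(o)\subset\{f<r\},\qquad N(0)\le2\delta.
\end{equation}

We have $N(R)\ge0$ by the choice of $D$.
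Moreover, for $t>0$,
\[
 \frac{\sigma'(t)}{\sigma(t)}\ge\frac{\beta+kt^{k-1}}{1+\beta t+t^k}\ge\frac{\beta}{1+t}.
\]
Thus \eqref{eq:monotone} gives
\begin{equation}\label{eq:energy}
 \int_{D_\rho}\Bigl(w\phi_\nu^2+\frac{\beta w_\nu^2}{1+w}\Bigr)dV\le C,
 \qquad
 N(t)\le2\delta+\int_0^t\bigl(8\pi-4|\Sigma_y|\bigr)\,dy.
\end{equation}

\emph{Step 2: an approximate area.}
Define
\[
 \Theta(t):=\sigma(t)\int_t^\infty\frac{2y}{\sigma(y)}\,dy,
 \qquad
 \chi:=\Bigl(1-\frac{\phi}{\tau_0}\Bigr)_+.
\]
The function $\sigma$ is increasing, $t^k\le\sigma(t)\le3t^k$ for $t\ge1$, and $1/\sigma(t)\ge1-\beta-t^k$ for $0<t\le1$.
These facts imply
\begin{align}
 0\le\Theta(t)&\le(1-t^2)_++\frac{6\max\{1,t^2\}}{k-2}&&(t\ge0),\label{eq:Theta-upper}\\
 t^2+\Theta(t)&\ge1-\beta-C/k&&(t\ge k^{-1/2}).\label{eq:Theta-lower}
\end{align}
Consider the Lipschitz vector field $X$ and its flux $U$:
\[
 X:=\bigl(w^2+\chi\Theta(w)\bigr)\nu,
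 \qquad
 U(t):=\int_{\Sigma_t}\bigl(w^2+\chi\Theta(w)\bigr).
\]
Equation \eqref{eq:PDE} gives $\Div(e^{2\phi}\Theta(w)\nu)=-2e^{2\phi}ww_\nu$.
Hence, almost everywhere,
\[
 \Div X=w^2(H+2\phi_\nu)+\mathcal R,
\]
where
\[
 \mathcal R:=-2w^2\phi_\nu+2(1-\chi)ww_\nu+\Theta(w)(\chi_\nu-2\chi\phi_\nu).
\]

We estimate $\mathcal R$ for large $k$, using \eqref{eq:w} and \eqref{eq:Theta-upper} to control the factors $w$ and $\Theta(w)$.
By Proposition~\ref{prop:gradient}, the last term, and the first term restricted to $\{\phi\le\tau_0\}$, have $L^1$ norm at most $C\delta^{1/3}$.
By \eqref{eq:energy} and \eqref{eq:L1},
\begin{align*}
 \int_{\{\phi>\tau_0\}}w^2|\phi_\nu|\,dV
 &\le C\Bigl(\int_{\{\phi>\tau_0\}}w^3\,dV\Bigr)^{1/2}\le C\delta^{1/2},\\
 \int(1-\chi)w|w_\nu|\,dV
 &\le C\beta^{-1/2}\Bigl(\int(1-\chi)w^2(1+w)\,dV\Bigr)^{1/2}\le C\delta^{1/4}.
\end{align*}
Thus $\int|\mathcal R|\,dV\le C\delta^{1/4}$.
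By the divergence theorem and the coarea formula, $U$ agrees at regular values with an absolutely continuous function, and $\|U'-N\|_{L^1(0,R)}\le C\delta^{1/4}$.

\emph{Step 3: comparison.}
For large $k$, \eqref{eq:w} and \eqref{eq:Theta-upper} give $U(0)\le2\delta$ and
\[
 \int_0^R\bigl(U(t)-|\Sigma_t|\bigr)_+\,dt
 \le\int_{D_\rho}w\bigl(w^2+\Theta(w)-1\bigr)_+\,dV\le\delta.
\]
Together with \eqref{eq:energy}, this shows that
\[
 U'(t)\le\int_0^t\bigl(8\pi-4U(y)\bigr)\,dy+e(t),
 \qquad\|e\|_{L^1(0,R)}\le C\delta^{1/4}.
\]
Fix $T\le R$.
Multiply by the positive function $\cos(2T-2t)$, and integrate by parts over $[0,T]$.
The term $-2\int_0^T\sin(2T-2t)U(t)\,dt$ appears on both sides and cancels.
What remains is
\begin{equation}\label{eq:U}
 U(T)\le4\pi\sin^2T+C\delta^{1/4}.
\end{equation}

By \eqref{eq:Theta-lower},
\[
 \int_r^R\int_{\Sigma_t}\chi\,dt=\int_{\{r<f<R\}}\chi w\,dV
 \le\frac{1}{1-\beta-C/k}\int_r^RU\,dt+\frac{|M|}{\sqrt k}.
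\]
For large $k$, there is therefore a regular value $T\in(r,R)$ with
\[
 \int_{\Sigma_T}\chi\le4\pi\sin^2R+C\delta^{1/4}.
\]
Set $E:=\{f<T\}\cup Z$, which contains $B_r(o)$ by \eqref{eq:contains}.
Since $\chi\ge1-\tau/\tau_0$ outside $Z$, estimate \eqref{eq:Z} gives
\[
 P(E)\le e^{2\tau}\bigl(|\Sigma_T\setminus Z|+|\partial Z|\bigr)\le4\pi\sin^2R+C\delta^{1/6}.
\]
Finally, $4\pi\sin^2(1/2)<3$ and $\mu(E)\le\mu(D)+\mu(Z)\le\pi^2/2+C\delta^{1/6}$.
Hence $E$ is small.
\end{proof}

\subsection{Volume comparison and convergence}

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
By \eqref{eq:AX}, we may assume that $\delta$ is positive and small.
Let $R_*>0$ be the supremum of the radii $R\le1/2$ for which $B_R(o)$ lies in a small set.
We claim that $R_*=1/2$.

By Proposition~\ref{prop:area}, each $B_r(o)$ with $r<R_*$ lies in a small set of perimeter at most $3$.
Compactness and lower semicontinuity give a set $E\supset B_{R_*}(o)$ with $P(E)\le3$ and $\mu(E)\le\pi^2/2$.
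We have
\begin{equation}\label{eq:collar}
 \limsup_{\eps\downarrow0}\frac1\eps\int_{B_{R_*+\eps}(o)\setminus E}e^{2\phi}\,dV\le P(E).
\end{equation}
To see this, use the polar coordinates of $g$ at $o$.
Only the open set $\mathcal O$ of directions with cut time greater than $R_*$ contributes.
The polar Jacobian is bounded, so up to an arbitrarily small error we may restrict to a compact subset of $\mathcal O$.
There the coordinates are smooth near the radius $R_*$.
On almost every radial segment, $1_{M\setminus E}$ vanishes before $R_*$, so it is bounded by its variation on $(R_*-\eps,R_*+\eps)$.
Integration over the directions proves \eqref{eq:collar}.

For almost every $t$,
\[
 P(E\cup B_t(o))\le P(E)+\int_{\partial B_t(o)\setminus E}e^{2\phi}.
\]
Since $2P(E)\le6<2\pi$, estimate \eqref{eq:collar} shows that $E\cup B_t(o)$ is small for some $t>R_*$.
This proves the claim.

Proposition~\ref{prop:area} now applies whenever $r<R<1/2$.
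Let $E$ be the set it produces, and define $r'$ by $V(r')/V(\pi)=\mu(E)/\mu(M)$.
Then $r'\le\pi/2$, and Lemma~\ref{lem:LG} gives $\sin^2r'\le\sin^2R+C\delta^{1/6}$.
In particular $r'\le\pi/4$.
On $[0,\pi/4]$, the volume $V$ is a Lipschitz function of $\sin^2r'$, so
\[
 |B_r(o)|\le\mu(E)\le V(r')\le V(R)+C\delta^{1/6}.
\]
Let $R\downarrow r$.
The case $r=1/2$ follows by continuity from below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We return to the notation of Section~\ref{sec:stability}.
Since $\mu(M\setminus G)=o(1)$, estimate \eqref{eq:lower} shows that $G$ is $o(1)$-dense in $(M,d_g)$.
By Proposition~\ref{prop:G} and \eqref{eq:upper-distance}, it suffices to prove
\begin{equation}\label{eq:lower-distance}
 \varrho(x,y)\le d_g(x,y)+o(1)\qquad(x,y\in G).
\end{equation}

First let $r:=d_g(x,y)\le1/4$.
Suppose that $\varrho(x,y)\ge r+3\eps$ along a subsequence, for a fixed $\eps\in(0,1/8)$.
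The sets $G\cap\{\varrho_x<r+\eps\}$ and $G\cap\{\varrho_y<\eps\}$ are then disjoint.
By \eqref{eq:upper-distance}, both lie in $B_{r+\eps+o(1)}(x)$.
By \eqref{eq:h-balls}, their total volume is $V(r+\eps)+V(\eps)+o(1)$.
This contradicts Theorem~\ref{thm:balls}.

For general $x,y\in G$, divide a minimizing $g$-geodesic between them into sixteen equal parts.
Each has length at most $\pi/16<1/4$.
Move the division points into $G$ by a distance $o(1)$, and add the resulting inequalities.
This proves \eqref{eq:lower-distance}.
\end{proof}

\section{Collapse of distances in higher dimensions}\label{sec:examples}

For $n\ge4$, a curve has codimension at least three.
Hardy's inequality then absorbs the negative curvature created by shrinking the curve slowly over many scales.
A related flexibility of $\mathbb R^n$ under small compact perturbations is noted in \cite[Remark~4.2]{APX24}.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
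Fix $\eta>0$ and $p\in\Sph^n$.
Choose finitely many great circles through $p$ whose union is $\eta/2$-dense.
After a small generic perturbation, they are pairwise disjoint, their union is $\eta$-dense, and each passes within distance $\eta$ of $p$.
Fix disjoint tubes of radius $r_0<1/2$ around them.
In this proof, $C$ may depend on this configuration.

For $0<\eps<r_0/2$, choose a smooth function $\psi(r)\ge0$ that equals $1/\eps$ near $r=0$, vanishes for $r\ge\eps$, and satisfies
\[
 |\psi'|\le\eps/r,\qquad|\psi''|\le\eps/r^2.
\]
A sufficiently slowly varying function of $\log r$ has these properties.
In each tube, with $r$ the distance to the circle, replace the round metric by
\[
 g:=dr^2+b(r)^2dt^2+\sin^2r\,g_{\Sph^{n-2}},
 \qquad b:=e^{-\psi}\cos r.
\]
This metric is smooth, is at most the round metric, and agrees with it for $r\ge\eps$.
Each circle now has length $2\pi e^{-1/\eps}$.
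Thus
\[
 \diam_g(\Sph^n)\le4\eta+4\pi e^{-1/\eps},
 \qquad
 V(\pi)-C\eps\le\Vol_g(\Sph^n)\le V(\pi).
\]

The Ricci eigenvalues in a tube are
\[
 n-2-\frac{b''}b,\qquad
 -\frac{b''}b-(n-2)\frac{b'}b\cot r,\qquad
 n-2-\frac{b'}b\cot r.
\]
Hence $\Ric_{\min}\ge n-1-C\eps r^{-2}1_{\{r<\eps\}}$.
Since $n\ge4$,
\[
 \Div_g\frac{\partial_r}{r}
 =-\frac1{r^2}+\frac{(n-2)\cot r-\tan r-\psi'}{r}
 \ge\frac1{2r^2}-C.
\]
Let $\zeta\in C^\infty(\Sph^n)$.
Multiply this inequality by $\zeta^2$ and by the square of a fixed cutoff in the tube, equal to one for $r\le r_0/2$, and integrate by parts.
The boundary term at the circle is $O(r^{n-3})$ and vanishes in the limit.
The Cauchy--Schwarz inequality gives
\[
 \int_{\{r<\eps\}}\frac{\zeta^2}{r^2}\,dV\le C\int\bigl(|\nabla\zeta|^2+\zeta^2\bigr)\,dV,
\]
with $C$ independent of $\eps$.
For small $\eps$, it follows that
\[
 \lambda_1(-\alpha\Delta_g+\Ric_{\min})\ge n-1-C\eps.
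\]

Choose a smooth function $W$ with $\Ric_{\min}-\eps\le W\le\Ric_{\min}$, and let $u>0$ be the first eigenfunction of $-\alpha\Delta_g+W$.
Then \eqref{eq:spectral} holds after $g$ is multiplied by a constant $1-O(\eps)$.
Let $\eta\to0$, choosing $\eps$ sufficiently small for each $\eta$.
\end{proof}

\section{Stable minimal hypersurfaces}\label{sec:biRic}

\begin{proof}[Proof of Corollary~\ref{cor:biRic}]
We use the observation of Shen and Ye~\cite{SY96}.
Let $M=M_i$, with unit normal $\nu$ and second fundamental form $A$, and mark ambient curvatures by a bar.
The first eigenfunction $u>0$ of the Jacobi operator satisfies $-\Delta u/u\ge|A|^2+\overline{\Ric}(\nu,\nu)$.
For a unit tangent vector $e$, the Gauss equation gives
\[
 \Ric(e,e)-\frac{\Delta u}{u}
 \ge\overline{\Ric}(e,e)+\overline{\Ric}(\nu,\nu)-\overline{\sec}(e,\nu)+|A|^2-|Ae|^2
 \ge n-1.
\]
Thus \eqref{eq:spectral} holds with $\alpha=1\le(n-1)/(n-2)$, and Theorems~\ref{thm:general} and~\ref{thm:three} apply.
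\end{proof}

\end{document}
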